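# Rectilinear planarity of partial 2-trees in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test rectilinear planarity of an $n$-vertex partial 2-tree, over all embeddings, in deterministic $O(n\log^2 n)$ time. The best previous bound was $O(n^2)$. More precisely, the time is $O(n\log^2(k+2))$ if in each block at most $k$ vertices are poles of two parallel components. The case $k=0$ is the linear-time theorem of Didimo, Kaufmann, Liotta and Ortali. The same method computes bend-minimum drawings in $\tilde O(n^{3/2})$ expected time, improving on $O(n^3\log^2 n)$. We also show that spirality sets of general series-parallel graphs have no constant-size description.

## 1. Introduction

All graphs are simple and have maximum degree at most four. A graph is *rectilinear planar* if it has a planar orthogonal drawing without bends. The embedding is not prescribed. Deciding this property is NP-complete in general [7].

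A *partial 2-tree* is a graph whose blocks are edges or series-parallel graphs. A *shared pole* of a block is a vertex that is a pole of two different P-nodes of the block's SPQR-tree. Such a vertex has degree four. Blocks without shared poles are called *independent-parallel*.

**Previous results.**

- Di Battista, Liotta and Vargiu [5] introduced spirality and minimized bends for biconnected series-parallel graphs in $O(n^4)$ time.
- For partial 2-trees, Di Giacomo, Liotta and Montecchiani [4] test rectilinear planarity in $O(n^3\log n)$ time and minimize bends in $O(n^3\log^2 n)$ time. The latter is the best bound we know of for bend minimization.
- Didimo, Kaufmann, Liotta and Ortali [1] test independent-parallel graphs in $O(n)$ time. In [2] they extend this to partial 2-trees with independent-parallel blocks, and give an $O(n^2)$ test for all partial 2-trees.
- Ortali [3] (October 2026) tests biconnected series-parallel graphs with $k_4$ vertices of degree four in $2^{O(k_4)}n$ time. He records $O(n^2)$ as the best general bound. He leaves open both a polynomial dependence on $k_4$ and the extension to partial 2-trees.

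**New results.**

**Theorem 1.** *Let $G$ be an $n$-vertex partial 2-tree in which every block has at most $k$ shared poles. One can decide whether $G$ is rectilinear planar, and if so construct a drawing, in deterministic time $O(n\log^2(k+2))$. In particular, $O(n\log^2 n)$ time suffices for every partial 2-tree.*

This contains the linear-time theorems of [1, 2] and improves the quadratic bound of [2]. Since we may take $k\le k_4$, it also answers the two questions from [3] above.

**Theorem 2.** *A bend-minimum planar orthogonal drawing of an $n$-vertex partial 2-tree, over all embeddings, can be computed in $\tilde O(n^{3/2})$ expected time.*

**Theorem 3.** *For every $N\ge2$ and every integer set $X=-X\subseteq[-N,N]$, some two-terminal series-parallel graph with $N^{O(1)}$ edges has spirality set exactly $\{5x:x\in X\}$.*

The algorithm of [1] stores each spirality set in $O(1)$ words. By Theorem 3 and counting, general spirality sets need $n^{\Omega(1)}$ bits. This does not exclude an $O(n)$-time test for all partial 2-trees, and we do not settle whether one exists.

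**Method.** We treat the choice of the outer face as a mark on one corner, so the decomposition tree never has to be re-rooted. For a fixed root, all tables together have linear size, and series compositions can be evaluated by FFT. This gives $O(n\log^2 n)$ (Sections 2 and 3). Sections 4 and 5 replace $\log n$ by $\log(k+2)$.

We use a word RAM with $\Theta(\log n)$-bit words. The sumset of two subsets of an interval of length $N$ is computed by FFT in $O(N\log N)$ time. All intervals are integer intervals, and $\tilde O$ hides polylogarithmic factors. We may assume that $G$ is connected and has an edge.

## 2. Reduction to blocks

A *corner* of an embedded graph is the sector between two consecutive edges at a vertex. A vertex of degree one has one corner. A *representation* consists of:

- a planar embedding;
- a positive integer *angle* $a$ for each corner, whose *turn* is then $2-a$;
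- integer turns $b_e$ and $-b_e$ for the two sides of each edge $e$.

The angles at each vertex must sum to 4. The turns in each face must sum to 4, except in one face, the outer face, where they sum to $-4$. The *cost* is $\sum_e|b_e|$.

We use Tamassia's theorem [6]. A planar orthogonal drawing with $\beta$ bends induces a representation of cost at most $\beta$. Conversely, a representation of cost $\beta$ yields a drawing with $\beta$ bends in $O(n+\beta)$ time.

Call a vertex *tight* if it lies in two blocks that are not bridges. It has degree two in both. A representation of a block is *valid* if the angles at each tight vertex are 1 and 3. Angle constraints at cut vertices are also used in [2].

**Lemma 1.** *$G$ has a representation of cost at most $\beta$ if and only if there are a block $B_0$ and valid representations of all blocks, of total cost at most $\beta$, with the following property. Each block $B\ne B_0$ has an outer-face corner of angle at least 2 at its cut vertex towards $B_0$.*

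*Proof.* Given a drawing of $G$, restrict it to the blocks, and let $B_0$ contain an edge of the outer face.

Let $c$ be tight, with blocks $B$ and $B'$. Since $B'-c$ is connected, both edges of $B'$ at $c$ lie in one face of $B$, and hence in one corner of $B$. That corner has angle 3.

Now let $c$ be the cut vertex of $B$ towards $B_0$. The component of $G-c$ containing $B_0-c$ lies in the outer face of $B$, together with its edges to $c$. So an outer corner of $B$ at $c$ contains an edge and has angle at least 2.

Conversely, start with $B_0$ and attach the blocks one at a time, moving away from $B_0$. Suppose the current graph has a corner of angle $a$ at $c$, the new block has an outer corner of angle $a'$ at $c$, and $a+a'\ge6$. Insert the block into the first corner, and give the two resulting corners positive angles with sum $a+a'-4$. The angles at $c$ then sum to 4. The turn of the receiving face changes by $-4+(a+a')-(a+a'-4)=0$. So we again have a representation.

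At each cut vertex at most one non-bridge has to be attached, and we attach it first. If the block already present is a bridge, then $a=4$ and $a'\ge2$. Otherwise $c$ is tight and we can take $a=a'=3$. When we attach a bridge, $a'=4$, and some corner has $a\ge2$ because the current degree is at most three. ∎

**The block problem.** We are given a block, its tight vertices, and penalties $\pi(v,a)\in\mathbb N\cup\{\infty\}$. We must minimize cost plus $\pi(v,a)$ over all valid representations and all corners of their outer face. Here $v$ and $a$ are the vertex and angle of the chosen corner. For a bridge this is trivial.

Two instances per block suffice. Root the block tree at any block. Let $B$ have parent cut vertex $c$, and child blocks $B_i$ attached at vertices $c_i$. We compute two values:

- $p(B)$, the least total cost in Lemma 1 of the subtree of $B$ when $B_0$ is outside this subtree;
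- $q(B)$, the same quantity when $B_0$ is inside the subtree.

Put $P=\sum_i p(B_i)$. Then $p(B)$ is the optimum of the block problem with $\pi(c,a)=P$ for $a\ge2$ and all other penalties infinite. The value $q(B)$ is the optimum with
$$\pi(v,a)=\min\Bigl(\{P\}\cup\Bigl\{q(B_i)+\sum_{j\ne i}p(B_j): c_i=v,\ a\ge2\Bigr\}\Bigr).$$
The answer is $q$ of the root block.

Prefix and suffix sums give all penalties in $O(n)$ total time. Assembling the block solutions as in Lemma 1 also takes $O(n)$ time. For rectilinear planarity we require all $b_e=0$, and all values are then $0$ or $\infty$.

## 3. A dynamic program with one root

Let $B$ be a block that is not a bridge, and fix an edge $st$. We use the following standard facts [10].

The block $B$ is two-terminal series-parallel with poles $s,t$. Its decomposition tree has edges as leaves, alternating S-nodes (series) and P-nodes (parallel), and a P-node as root. The tree is computable in linear time. Its non-root P-nodes are distinct P-nodes of the SPQR-tree. Every embedding of $B$ on the sphere arises by ordering the children of the P-nodes.

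We identify a node with its subgraph. A *piece* is a node, or a series of consecutive children of an S-node. Let $d(K)$ be the distance in $K$ between the poles of $K$.

### 3.1 Shapes

Picture a two-terminal series-parallel graph $K$ with its first pole at the bottom and its second pole at the top. Ordering the children of its P-nodes gives a plane embedding. Call the unbounded face the *exterior*. It need not belong to the outer face of the final drawing. The exterior has a left side, a right side, and one *open* corner at each pole.

A *shape* of $K$ consists of such an embedding, edge turns, positive integer angles for all non-open corners, and at most one *marked* non-open corner. **A marked corner of angle $a$ has turn $2-a+8$.** We require:

- At each non-pole vertex the angles sum to 4, and they are 1 and 3 if the vertex is tight.
- At the two poles the angles sum to *widths* $w,w'\le3$.
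- Every face other than the exterior has total turn 4.

The *type* of the shape is $(w,w',m)$, where $m\in\{0,1\}$ is the number of marks. Its *rotation* $x$ is the total turn on the left side of the exterior. Let $y$ be the total turn on the right side. The cost of a shape is $\sum|b_e|$ plus the penalty of its mark, if it has one.

A single edge has type $(0,0,0)$, and rotation $x$ costs $|x|$.

**Lemma 2.**

(a) *Every shape satisfies $x+y=8m-w-w'$.*

(b) *A shape of a series composition $K_1K_2$ consists of shapes of $K_1$ and $K_2$ and two new corners at their common vertex. Its rotation is $x_1+x_2+\tau$, where $\tau$ is the turn of the new left corner.*

(c) *A shape of a parallel composition of $K_1,\dots,K_r$, ordered from left to right, consists of shapes of the $K_i$ and two new corners between each consecutive pair. It has rotation $x$, and all new faces have turn 4, exactly when*
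$$x_i=x+\alpha_i-8\mu_i\qquad(1\le i\le r).$$
*Here $\alpha_i\in[0,6]$ is the sum of the pole angles to the left of $K_i$, and $\mu_i\in\{0,1\}$ counts marks in the children and new corners to the left of $K_i$.*

(d) *Let $Q$ be a path from the first pole to the second with $|Q|$ edges, and let $b(Q)$ be the sum of the turns on the left sides of its edges. Then $|x-b(Q)|\le|Q|+7$.*

*Proof.* Part (b) is immediate. We prove (a) and (c) together by induction. Part (a) holds for an edge.

In a series composition, let the new corners have angles $a,a'$ and carry $m_0$ marks. Their turns sum to $4-a-a'+8m_0=w_1'+w_2+8m_0$. This gives (a).

In a parallel composition, use the same notation for the two corners between $K_i$ and $K_{i+1}$. The face between these children has turn $y_i+x_{i+1}+4-a-a'+8m_0$. By (a) for $K_i$, this equals 4 exactly when
$$x_{i+1}=x_i+w_i+w_i'+a+a'-8(m_i+m_0).$$
With $x=x_1$ this gives (c). With $y=y_r$ it gives (a).

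For (d), put $\rho(Q)=b(Q)+\sum_v(2-a_v)$. The sum is over the inner vertices of $Q$, and $a_v\in\{1,2,3\}$ is the total angle at $v$ to the left of $Q$. We claim that
$$\rho(Q)=x+\alpha-8\mu, \tag{1}$$
where $\alpha\in[0,6]$ is the sum of the pole angles to the left of $Q$, and $\mu$ is an integer with $0\le\mu\le m$.

This is clear for an edge. For a parallel composition, substitute (c) into the identity for the child containing $Q$. For a series composition, add the two identities and the term of the common vertex. The contributions of that vertex to the two values of $\alpha$ cancel. What remains of its term is $\tau$ if the new left corner is unmarked, and $\tau-8$ if it is marked. This proves (1).

Thus $|\rho(Q)-x|\le8$. Also $|\rho(Q)-b(Q)|\le|Q|-1$, and (d) follows. ∎

A *local choice* for a composition specifies the order and types of the parts, and the angles and marks of the new corners. A binary series composition or a P-node has $O(1)$ local choices. Apart from the equations in (c), the local choice alone determines whether the result is a shape. It also determines the resulting type and any new penalty.

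**Lemma 3.** *Take a shape of $B$ and give the open corners angles $4-w$ and $4-w'$, requiring angle 1 or 3 at a tight pole. If $m=0$, mark one of the open corners. The results are exactly the valid representations of $B$ with one chosen corner of the outer face.*

*Proof.* By Lemma 2(a), the exterior gets total turn
$$x+y+(w-2)+(w'-2)+8(1-m)=4.$$
So every face has turn 4. Removing the extra 8 leaves turn $-4$ in exactly the face of the mark. Conversely, marking a corner of the outer face of a valid representation makes every face sum equal to 4. ∎

Hence the block problem is solved once we know the least cost of each type at the root.

### 3.2 The tables have linear total size

**Lemma 4.** *The sum of $d(K)$ over all nodes $K$ is at most $4|E(B)|+1$.*

*Proof.* For a P-node $K$ with children $K_i$, put
$$e(K)=\sum_i d(K_i)-\min_i d(K_i)\ \ge\ \tfrac12\sum_i d(K_i).$$
Distances add at S-nodes and take the minimum at P-nodes. By induction, $|E(K)|-d(K)$ is the sum of $e$ over the P-nodes in the subtree of $K$. So the children of P-nodes have total distance at most $2|E(B)|$.

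Every S-node is such a child, and its distance is the sum of the distances of its children. So the children of S-nodes also contribute at most $2|E(B)|$. The root contributes 1. ∎

For rectilinear planarity, the *table* of a piece $K$ lists, for each type, the set of rotations of shapes of cost zero. By Lemma 2(d), these sets lie in $[-d(K)-7,\,d(K)+7]$. We store them as arrays.

By Lemma 2(c), a P-node takes $O(d(K))$ time. By Lemma 2(b), a binary series composition needs $O(1)$ sumsets.

Consider an S-node of distance $d$. It has at most $d$ children. Combine them along a balanced binary tree, as in FFT algorithms for Subset Sum (see [11]). There are $O(\log d)$ levels, and the distances on each level sum to at most $d$. So the S-node takes $O(d\log^2 d)$ time.

By Lemma 4 and Section 2, **rectilinear planarity of every partial 2-tree is decided in $O(n\log^2 n)$ time.**

## 4. Few shared poles force regular tables

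In this section all shapes are unmarked and have no bends. Call a set $A$ of integers *$T$-regular* if $x\in A$ and $|x|>T$ imply $x-2\operatorname{sgn}(x)\in A$. We show that the sets in the tables are $O(k+1)$-regular.

### 4.1 Links

A *link* is a two-terminal series-parallel graph whose poles both have degree one. It has only one unmarked type. By (1), its rotation is the number of left turns minus right turns along any pole-to-pole path. Its set of rotations is symmetric, by mirroring, and is its *spirality set* in the sense of [1, 5].

An edge has set $\{0\}$. A two-edge path has set $\{0,\pm1\}$, or $\{\pm1\}$ if its middle vertex is tight. We use three *link operations*, whose rules go back to [5].

- **Sum.** Identify the last edge of one link with the first edge of another. The resulting set is $A_1+A_2$.
- **$P_3$.** Compose three links in parallel and attach an edge at each pole. Then $x\in P_3(A_1,A_2,A_3)$ if and only if $x-2,x,x+2$ lie in the three sets, one in each, in some order.
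- **$P_2$.** Do the same with two links. Then $P_2(A_1,A_2)$ is the union of the intervals $[p-2,q+2]$, over all $q$ in one set and $p\ge q+2$ in the other.

These rules follow from Lemma 2. For $P_3$, all new angles are 1. For $P_2$, the inner angles are $a,a'\in\{1,2\}$, and $p=q+a+a'$. A pole with inner angle 1 adds 0 or 1 to the rotation $q$ of the left child, and a pole with inner angle 2 adds 1.

We call the values taken from the arguments the *witnesses* of $x$. For $P_2$ and $P_3$ they lie in $[x-2,x+2]$ and differ pairwise by at least 2. Translating all witnesses by the same amount translates $x$ by that amount.

The *basic* sets are
$$C_g=\{-g,-g+2,\dots,g\}\quad(g\ge0)\qquad\text{and}\qquad F=\{\pm1,\pm2\}.$$
A finite set is *good* if it is a union of basic sets. Equivalently, $A$ is good if it is symmetric and satisfies two conditions:

- if $x\in A$ and $x\ge3$, then $x-2,\,x-4\in A$;
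- if $2\in A$, then $0\in A$ or $1\in A$.

The next lemma is essentially [1, Lemma 4]. We give a short proof.

**Lemma 5.** *The link operations preserve goodness.*

*Proof.* We have $C_g+C_h=C_{g+h}$, $F+C_0=F$, $F+F=[-4,4]$, and $F+C_g=[-g-2,g+2]$ for $g\ge1$. All these sets are good, which settles sums.

The results of $P_2$ and $P_3$ are symmetric. Let $x\ge2$ be in the result. If $x\ge5$, all witnesses can be lowered by 2, and also by 4. If $x=4$, all can be lowered by 4, using symmetry for a witness equal to 2. By symmetry, it remains to obtain $x-2$ when $x\in\{3,4\}$, and 0 or 1 when $x=2$.

For $P_3$, change the witnesses as follows:
$$(2,4,6)\to(2,0,4),\qquad(1,3,5)\to(-1,1,3),\qquad(0,2,4)\to(0,-2,2).$$

For $P_2$, let the witnesses be $(q,p)$, so $q\ge0$. If $q=0$, then $x=2$. In that case $p=2$ also gives 0, $p=3$ also gives 1, and $p=4$ can be replaced by 2.

If $q\ge1$, both witnesses can be lowered by 2, unless $q=2$ and its set contains 1 but not 0. In that case use
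$$(2,4)\to(2,0),\qquad(2,5)\to(1,3),\qquad(2,6)\to(2,4).$$
The new pairs give $[0,2]$, $[1,3]$ and $[2,4]$ respectively, and in each case this contains $x-2$. ∎

### 4.2 Tame sets

Call $A$ *$T$-tame* if it is a union of sets $c+Y$ with $Y$ basic and $c\le T$. Good sets are 0-tame. We use two facts.

**(T1)** If $A$ is $T$-tame, $x\in A$ and $0\le j\le x-T-2$, then $x-2j\in A$. Indeed, let $x\in c+Y\subseteq A$. If $j\ge1$ then $x-c\ge3$, so $Y\supseteq C_{x-c}$.

**(T2)** If $x-2j\in A$ whenever $x\in A$ and $0\le j\le x-T$, then $A$ is $T$-tame. Indeed, cover $x$ by $T+C_{x-T}$ if $x>T$, and by $x+C_0$ otherwise.

The key point is that combining a tame set with good sets does not increase $T$ at all.

**Lemma 6.** *Let $T\ge4$. If one argument of a link operation is $T$-tame and the others are good, then the result is $T$-tame.*

*Proof.* For sums this follows from Lemma 5. For $P_2$ and $P_3$ it suffices to cover each element $x>T$ of the result. All its witnesses are at least $T-1\ge3$.

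Let $z\in c+Y\subseteq A$ be the witness from the tame argument $A$. We may assume $c\ge0$. Otherwise $c+Y\supseteq c+C_{z-c}\supseteq C_z$, and we use $0+C_z$ instead. For every other witness $u$, the corresponding argument contains $C_u$.

Suppose all these witnesses satisfy $u\ge c$. Then $C_u\supseteq c+C_{u-c}$. By Lemma 5, applying the operation to $Y$ and the sets $C_{u-c}$ gives a good set containing $x-c$. Its translate by $c$ lies in the result and covers $x$.

Otherwise some $u$ satisfies $T-1\le x-2\le u<c\le T$. This forces $c=T$, $x=c+1$ and $u=c-1$, and hence $z\ge c+1$. Since $\{x-2,x\}=c+C_1$, it suffices to show that $x-2$ is in the result.

If $z-2\in A$, lower all witnesses by 2. If not, then $Y=F$ and $z=c+2$. Now $z-u=3$, so the operation is $P_2$. The witnesses $u=c-1$ and $c+1\in A$ give $c-1=x-2$. ∎

**Lemma 7.** *Suppose $B$ has at most $k$ shared poles, and let $K$ be a series of consecutive children of an S-node. For each unmarked type, the set of rotations of $K$ is $100(k+2)$-regular.*

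*Proof.* Call a P-node in $K$ *special* if one of its poles is a shared pole or a pole of $K$. Otherwise call it *plain*.

A vertex is a pole of at most three P-nodes, because their edge sets at that vertex form a laminar family of distinct sets of size at least two on at most four elements. So at most $3(k+2)$ nodes are special.

A pole of a plain node is a pole of no other P-node. This includes the root, since $s$ and $t$ can occur in $K$ only as poles of $K$. It follows that the children of a plain node are links. It also follows that a plain node is immediately preceded and followed in its series by edges of $K$.

Therefore each maximal stretch of edges and plain nodes in a series is a link. It is built by link operations from edges, two-edge paths, and the children of its plain nodes. Each special node needs one further parallel composition and at most two binary series compositions. Call these compositions *extra*. So $K$ is built from edges and two-edge paths by link operations and at most $9(k+2)$ extra operations.

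Call a graph $T$-tame if its set of rotations is $T$-tame for each unmarked type.

*Claim.* Any of these operations, applied to $T_i$-tame arguments with $T_i\ge0$, gives a $(\sum T_i+5)$-tame result.

Keep the local choice fixed. For a sum or a series composition, $x\le x_1+x_2+1$. By (T1), each $x_i$ can independently be lowered by $2j_i$ for any $0\le j_i\le\max(0,x_i-T_i-2)$. For $P_2$, $P_3$ or a parallel composition, every $x_i\ge x-2$, and we lower all $x_i$ together. In both cases $x$ can be lowered by $2j$ for all $0\le j\le x-\sum T_i-5$. The claim follows from (T2).

Consider a subexpression with $g$ extra operations. If $g=0$, its set is good by Lemma 5. If $g\ge1$, we show by induction that it is $(10g-5)$-tame.

- If its last operation is extra, the claim gives the bound $10(g-1)+5$.
- If it is a link operation and at least two arguments contain extra operations, the claim gives $10g-10+5$.
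- If it is a link operation and exactly one argument contains extra operations, Lemma 6 applies.

So $K$ is $90(k+2)$-tame. By (T1), every rotation $x\ge90(k+2)+3$ can be lowered by 2. By Lemma 2(a), mirroring preserves the type and sends $x$ to $-x-w-w'$. Since $w+w'\le6$, every rotation below $-100(k+2)$ can be raised by 2. ∎

## 5. Proof of Theorem 1

Count the shared poles in linear time and put $T=100(k+2)$. By Lemma 4, it suffices to process an S-node of distance $d$ in $O(d\log^2T)$ time. Lemma 7 says nothing about marked shapes, so we arrange the computation to need regularity only for unmarked ones.

**Groups.** Split the children greedily into consecutive groups $Z_1,\dots,Z_r$, of distances $d_1,\dots,d_r$. Each group is a single child or has $d_i\le T$, and $d_i+d_{i+1}>T$ for all $i<r$. Compute the full table of each group as in Section 3.2. This takes $O(d\log^2T)$ time in total. If $r=1$ we are done. Otherwise $rT=O(d)$.

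**Short forms.** A *run* is an arithmetic progression of difference 2, possibly a single element. Runs are also used to store spirality sets in [1, 3]. A finite $2T$-regular set is the union of its *window*, the part in $[-2T,2T]$, and at most four runs. This is its *short form*, and it allows membership tests in constant time. We need three observations.

1. A sum of two $T$-regular sets is $2T$-regular. Indeed, $x_1+x_2>2T$ forces some $x_i>T$, and the negative side is symmetric.
2. Given $L$ runs, their union within an interval of length $M$ is computed in $O(L+M)$ time, using a difference array for each parity. If the union is $2T$-regular, its short form is therefore computed in $O(L+T)$ time. Outside the window we only need the extreme elements of each parity.
3. Let $A$ be in short form, and let $A'$ be given by an array of length $M$ and at most four runs. Then $A+A'$ can be listed as $O(M+T)$ runs in $O((M+T)\log T)$ time. Cut the array into chunks of length $T$, and add each to the window of $A$ by FFT. The remaining $O(M+T)$ terms have the form run plus element or run plus run, and each is a run.

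**Prefixes and suffixes.** Put $U_i=Z_1\cdots Z_{i-1}$ and $V_i=Z_{i+1}\cdots Z_r$, omitting empty pieces. Their unmarked sets are $T$-regular by Lemma 7. Compute these sets in short form, adding one group at a time. By observations 2 and 3, this takes
$$\sum_i O\bigl((d_i+T)\log T\bigr)=O(d\log T)$$
time.

**The full table.** A shape has at most one mark. So every shape of the S-node consists, for some $i$, of unmarked shapes of $U_i$ and $V_i$, a shape of $Z_i$, and the corners joining them. These corners may carry the mark.

Fix $i$ and one of the $O(1)$ admissible choices of types and joining corners. The resulting rotations form a translate of $(A+A')+A''$, where the three sets belong to $U_i$, $V_i$ and $Z_i$ respectively. Compute $A+A'$ in short form by observations 1–3, and then add $A''$ by observation 3. Over all $i$ this takes $O(d\log T)$ time and produces $O(d)$ runs. Observation 2 turns them into the required arrays in $O(d)$ time.

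**Constructing a drawing.** Trace a feasible root entry down the tree. At a P-node, try the $O(1)$ local choices. At an S-node, proceed as follows.

- Find $i$ and the entry of $Z_i$ by scanning the group tables against the stored sets $A+A'$.
- Split the remaining rotation between $U_i$ and $V_i$ by trying $O(d)$ values.
- Remove the groups of $U_i$ and $V_i$ one at a time, scanning the table of the removed group.
- Descend the balanced tree within each group, scanning one table at each tree node.

This takes $O(d\log T)$ time per S-node. Lemmas 3 and 1 and Tamassia's theorem then give the drawing. ∎

## 6. Proof of Theorem 2

We use [8, Theorem 1.2]: the $(\min,+)$-convolution of two increasing sequences of length $N$, with nonnegative integer entries bounded by $O(N)$, is computable in $\tilde O(N^{3/2})$ expected time. This is our only randomized step. See [9] for a deterministic algorithm for it.

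For a piece $K$ and a type, let $f(x)$ be the least cost of a shape with rotation $x$. We discard types that have no shape of finite cost.

Define *cuts* recursively. The cut of an edge is that edge. A cut of a series is a cut of one of its parts. A cut of a P-node is a union of one cut from each child. By induction, an edge set meeting every pole-to-pole path contains a cut. Let $\lambda(K)$ be the least size of a cut. The edges at a pole show that $\lambda(K)\le4$.

By Lemma 2(b,c), adding $\varepsilon=\pm1$ to the left turn of every edge of a cut gives a shape with the same type and mark, and with rotation $x+\varepsilon$. Hence $f$ is finite everywhere and
$$|f(x+1)-f(x)|\le\lambda(K)\le4. \tag{2}$$

We now bound the range outside which $f$ is linear. At each P-node, call one child with the most edges *heavy*, as in [12]. Put $R_0(K)=0$ for all $K$. For $1\le j\le8$ define:

- $R_j(K)=0$ for an edge;
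- $R_j(K)=\sum_iR_j(K_i)+9(r-1)$ for a series $K_1\cdots K_r$;
- $R_j(K)=R_{j-1}(H)+L+15$ for a P-node with heavy child $H$ and $L$ edges outside $H$.

Write $R=R_8$.

**Lemma 8.** *If $|x|>R(K)$, then $f(x)=f(x-\operatorname{sgn}x)+\lambda(K)$. Moreover, the sum of $R(K)$ over all nodes is $O(|E(B)|\log n)$.*

*Proof.* We show by induction on $K$ that, for each $j$, a shape with $x>R_j(K)$ can be changed to a shape of the same type and rotation $x-1$ while saving at least $\min(j-4,\lambda(K))$ in cost. The argument for $x<-R_j(K)$ is the same with signs reversed.

For $j=0$, use a minimum cut. For an edge we save 1.

In a series, each joining turn has absolute value at most 9. So some part has $x_i>R_j(K_i)$. Change that part, and note that $\lambda(K_i)\ge\lambda(K)$.

At a P-node, Lemma 2(c) gives $x_i>R_{j-1}(H)+L+7$ for every child. Lowering $H$ saves at least $\min(j-5,\lambda(H))$. In any other child $K_i$, Lemma 2(d) shows that every pole-to-pole path has an edge with positive left turn. These edges contain a cut, and lowering that cut saves at least $\lambda(K_i)\ge1$. All children are lowered by one, so we obtain a shape. The total saving is at least $\min(j-4,\lambda(K))$.

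Taking $j=8$ and using (2) proves the first statement.

Let $S_j$ be the sum of $R_j$ over all nodes. Each edge lies in a non-heavy child of $O(\log n)$ P-nodes. So the P-nodes contribute at most $S_{j-1}+O(|E(B)|\log n)$ to $S_j$. The S-nodes contribute at most as much as the P-nodes, plus $O(|E(B)|)$. Thus $S_j\le2S_{j-1}+O(|E(B)|\log n)$. Since $S_0=0$, the bound on $S_8$ follows. ∎

Store each $f$ on $[-R(K),R(K)]$, together with a minimum cut of $K$. By Lemma 8, any value of $f$ is then available in constant time. So a P-node takes $O(R(K))$ time.

For a binary series composition $K=K_1K_2$ and each local choice, we need
$$\min_{x_1+x_2=z}\bigl(f_1(x_1)+f_2(x_2)\bigr)\qquad\text{for }|z|\le R(K)+9.$$
A minimizer has $|x_1|,|x_2|\le N$, where $N=2R(K)+9$. Otherwise $x_1$ and $x_2$ have opposite signs and both lie in linear tails, so moving both towards zero lowers the cost.

By (2), the sequences
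$$\ell\mapsto f_i(\ell-N)-f_i(-N)+5\ell\qquad(0\le\ell\le2N)$$
are increasing, nonnegative and bounded by $O(N)$. Their convolution gives the required minima after a known affine correction. This takes $\tilde O(N^{3/2})$ expected time.

Use a balanced binary tree at each S-node. By Lemma 8, the lengths $N$ sum to $O(n\log^2 n)$ over all blocks. The total expected time is therefore $\tilde O(n^{3/2})$.

By induction, each retained type has a finite-cost shape of rotation 0 with $O(|E(K)|)$ bends, since each composition needs only $O(1)$ changes along minimum cuts. Hence the optimum is $O(n)$, and all numbers have $O(\log n)$ bits.

An optimal shape is recovered by scanning the tables from the root down. If a required rotation lies outside the stored range, we recover the shape at the nearer end of the range and add bends along the stored cut. This is optimal by Lemma 8. Lemma 3 and Section 2 complete the proof. ∎

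## 7. Proof of Theorem 3

Here there are no marks, bends or tight vertices. Call a set *realizable* if it is the spirality set of a link. Paths realize all intervals $[-r,r]$. Also
$$P_3([-1,1],[-1,1],[-3,3])=\{\pm1\},$$
so sums realize every $C_g$.

**Two gadgets.** Let $M$ be an edge in parallel with a link realizing $C_3$. By Lemma 2(c), the two new angles sum to 3. So the widths are $(1,2)$ or $(2,1)$, and in each case the rotations are $\{0,-3\}$.

Append an edge to $M$. The shapes of widths $(1,0)$ then have rotations $\{1,-2\}$. Let $M'$ be this graph in parallel with a link realizing $C_4$, and consider the shapes of $M'$ with widths $(2,1)$. All their pole angles are 1.

- If the $C_4$-link is on the right, its rotation must be $1+3$ or $-2+3$. Only the first is possible, and $M'$ has rotation 1.
- If it is on the left, its rotation must be $1-2$ or $-2-2$. Only the second is possible, and $M'$ has rotation $-4$.

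So these shapes have rotations $\{1,-4\}$.

For $K,K'\in\{M,M'\}$, form the series of an edge, $K$, the graph $K'$ with its poles exchanged, and an edge. Exchanging the poles and mirroring preserves rotations. The middle vertex has degree four, so both widths there are 1. The other widths of $K$ and $K'$ are then forced to be 2. All three joining turns are 1. The sets obtained are
$$\{0,\pm3\},\qquad\{\pm1,\pm4\},\qquad\{0,\pm5\}.$$
We also obtain $P_3(\{0\},[-2,2],\{\pm1,\pm4\})=\{\pm2\}$.

**Intersection.** Let $A$ and $Y\subseteq5\mathbb Z$ be realizable, and put $U=Y+\{\pm2\}$. No two elements of $U$ differ by 2. So in $P_3(A,U,U)$ the two copies of $U$ must supply $x-2$ and $x+2$. Considering residues modulo 5, this is possible exactly when $x\in Y$. Hence
$$P_3(A,U,U)=A\cap Y.$$
This uses one copy of the link for $A$, two copies of the link for $Y$, and $O(1)$ further edges.

**Pairs.** Sums of copies of $\{0,\pm5\}$ realize $I_r=5\mathbb Z\cap[-5r,5r]$. Then:

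- $\{\pm5\}=C_5\cap I_1$;
- $\{\pm10\}$ is the intersection of $I_2$ with the five-fold sum of $\{\pm2\}$;
- $\{\pm15\}$ is the intersection of $I_3$, $C_{15}$ and the five-fold sum of $\{0,\pm3\}$.

From now on, measure in units of 5. We have sums, intersections, all intervals $[-r,r]$, and the pairs $\{\pm b\}$ for $b=1,2,3$. For $b\ge4$, put $u=\lceil b/2\rceil$ and $v=\lfloor b/2\rfloor$. Then
$$\{\pm b\}=\bigl(\{\pm u\}+\{\pm v\}\bigr)\cap\bigl(\{\pm(u+1)\}+\{\pm(v-1)\}\bigr).$$
This recursion uses six smaller links and has depth $O(\log b)$. So it realizes $\{\pm b\}$ with polynomially many edges.

**Arbitrary sets.** Put $b=10N$ and
$$J=\{\pm(2N+1)\}+[-2N,2N]=[-4N-1,4N+1]\setminus\{0\}.$$
Start with $A=\{\pm b\}+[-N,N]$. For each $a\in[-N,N]\setminus X$, intersect $A$ with $\{\pm(b+a)\}+J$. This deletes exactly $\pm(b+a)$. Each step uses the current link only once, so the size stays polynomial in $N$.

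At the end $A=(b+X)\cup-(b+X)$, and therefore
$$(A+\{\pm b\})\cap[-N,N]=X\cup-X=X.\qquad∎$$
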